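# Guarded simulation in the finite, and a proof of the Bodirsky–Macpherson–Thapper conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grädel, Hirsch and Otto proved that guarded fixed-point logic is the guarded-bisimulation-invariant fragment of guarded second-order logic. Their proof needs infinite structures. We prove the theorem over finite structures for all sentences preserved under extensions. We also identify the sentences preserved, in the finite, by the coKleisli morphisms of the guarded comonad of Abramsky and Marsden. The same argument proves a conjecture of Bodirsky, Macpherson and Thapper: every ω-categorical constraint satisfaction problem with totally symmetric polymorphisms of all arities is solvable in polynomial time. The main tool is a Helly theorem for ω-categorical structures.

## 1. Introduction

### Previous results

**Guarded logics.** Over arbitrary structures, a sentence of guarded second-order logic (GSO) is invariant under guarded bisimulation iff it is equivalent to a sentence of guarded fixed-point logic (μGF) [10]. The proof passes to the guarded unravelling of a structure. Abramsky and Marsden [1] showed that unravelling is a comonad 𝔾, whose coKleisli morphisms 𝔾A → C are the winning strategies in the guarded simulation game.

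Unravellings are infinite, so this method fails when invariance is assumed only for finite structures. For example, "there is a directed cycle" is invariant over finite structures but not in general. The strongest finite results I know are these.

- Otto [14] characterised the guarded fragment within first-order logic.
- Pflueger, Marti and Kostylev [15] characterised the two-way μ-calculus within a fixed-point fragment of monadic second-order logic (MSO).
- Colcombet, Doumane and Kuperberg [7] proved that bisimulation-invariant MSO is the modal μ-calculus. Their theorem concerns forward bisimulation of transition systems.

**Constraint satisfaction.** For a finite template B with a semilattice polymorphism, CSP(B) is in P [12]. The same holds if B has totally symmetric polymorphisms of all arities [8, 9]. In 2011, Bodirsky, Macpherson and Thapper [6] conjectured that this holds for every ω-categorical B. They proved it when B has an efficient sampling algorithm, and in particular when the number of orbits of n-subsets grows sub-exponentially.

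### New results

A μGF sentence is *existential* if it is built from literals using ∧, ∨, guarded ∃, and least and greatest fixed points. It is *existential positive* if it also contains no negation.

**Theorem 1.** Let φ be a GSO sentence that is invariant under guarded bisimulation between finite structures. Over finite structures:

- (a) φ is preserved under extensions iff it is equivalent to an existential μGF sentence.
- (b) φ is preserved under homomorphisms iff it is equivalent to an existential positive μGF sentence.
- (c) φ is invariant under homomorphic equivalence iff it is equivalent to a Boolean combination of existential positive μGF sentences.

By Lemma 4 below, (b) says that existential positive μGF is exactly the part of GSO preserved by coKleisli morphisms between finite structures.

**Theorem 2.** Let B be ω-categorical. Then CSP(B) is closed downwards under guarded simulation iff its complement is definable in existential positive μGF. In that case CSP(B) is in P.

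**Theorem 3.** Let B be ω-categorical with totally symmetric polymorphisms of all arities. (A semilattice polymorphism suffices.)

- (a) CSP(B) is definable in μGF, and hence is in P.
- (b) In the model-complete core of B, the orbit of a tuple is determined by the orbits of its pairs. A prescription of orbits for all pairs from n indices is realisable iff its restriction to any three indices is.

Part (a) is the conjecture of [6]. Part (b) shows that the core is a reduct of a finitely bounded homogeneous binary structure.

Greatest fixed points are needed in Theorem 2: the CSP of (ℚ; x > min(y,z)) is not solvable in Datalog [4].

I do not settle the finite Grädel–Hirsch–Otto problem for sentences with no preservation hypothesis. Guards are atomic throughout.

### Method

We decide CSP(B) by an ω-regular game in which Duplicator announces orbits instead of elements. This parallels the use of extremal elements and path conditions in [7]. Their argument separates the branches of a forward unfolding, which is not possible when moves can be reversed. Instead we prove a Helly theorem (§3) and use it to realise a winning strategy inside a *finite* part of B (§4).

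## 2. Preliminaries

Signatures are finite and relational. Structures are nonempty, and r ≥ 1 bounds the arities. A countable structure is *ω-categorical* if its automorphism group has finitely many orbits on n-tuples for every n. This includes finite structures. CSP(B) is the class of finite A with a homomorphism A → B. An operation is *totally symmetric* if its value depends only on the set of its arguments.

A set is *guarded* if it has at most one element or lies among the entries of a tuple in some relation. GSO is second-order logic with quantification over relations consisting of guarded tuples. In μGF, quantifiers are guarded by atoms, fixed-point definitions have no first-order parameters, and fixed-point variables are not used as guards. Sentences of μGF are invariant under guarded bisimulation [10]. They belong to least fixed-point logic, so they can be evaluated in polynomial time.

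A *guarded simulation* from A to C is a nonempty family 𝓕 of partial homomorphisms with guarded domains such that, for every f ∈ 𝓕 and every guarded U ⊆ A, some f′ ∈ 𝓕 has domain U and agrees with f where both are defined. We then write A ⪯ C. By [1], this holds iff 𝔾A → C.

A *guarded bisimulation* is a family of partial isomorphisms that is a guarded simulation and whose inverses also form one. We then write A ∼ C.

We use four known facts.

- **(F1)** [3] Every ω-categorical structure is homomorphically equivalent to an ω-categorical structure, its *model-complete core*, in which every orbit of tuples is primitive positive (pp) definable.
- **(F2)** [5] A nonempty GSO-definable class of finite structures that is closed under disjoint unions and inverse homomorphisms is CSP(B) for some ω-categorical B.
- **(F3)** [13] If a group acts with no finite orbits and P, Q are finite sets, then gP ∩ Q = ∅ for some group element g.
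- **(F4)** [2, 11] Every ω-regular language has a deterministic parity automaton. Parity games are positionally determined. A player's winning region solves the one-step equations of the game, nested by priority, with greatest fixed points for that player's priorities and least fixed points for the others.

**Lemma 4.** Let A and C be finite. Then A ⪯ C iff there are a finite A′ ∼ A and a homomorphism h: A′ → C. If the simulation consists of partial isomorphisms, h can be chosen to be an embedding on every guarded set.

*Proof.* A bisimulation followed by a homomorphism gives a simulation.

Conversely, close a simulation 𝓕 under restrictions. Let A′ consist of the pairs (a, f(a)) with f ∈ 𝓕. For each f, copy the atoms of A on dom f to the graph of f. The guarded sets of A′ are exactly the graphs of members of 𝓕, and the maps a ↦ (a, f(a)) form a guarded bisimulation. Take h to be the second projection. ∎

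**Standing assumptions for §§3–5.** B is ω-categorical, its orbits are pp-definable, and G = Aut(B). Moreover:

> **(S)** If A is finite and A ⪯ B₀ for a finite substructure B₀ of B, then A → B.

Relations are composed from left to right, and R° is the converse of R. A nonempty G-invariant relation between two orbits projects onto both of them.

## 3. A Helly theorem

A *patch* is a finite set S of variables together with a *type*, which is a G-orbit of injective maps S → B. A *network* is a finite family of patches. A *solution* maps the variables to B so that its restriction to each patch belongs to the type of that patch. A solution need not be globally injective.

Fix patches X and Y, possibly overlapping, with types 𝒳 and 𝒴. Networks N₁, …, Nₘ are *separated over X, Y* if:

- each Nᵢ contains the patches X and Y;
- whenever S ∈ Nᵢ and T ∈ Nⱼ with i ≠ j, we have S ∩ T ⊆ X or S ∩ T ⊆ Y.

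Put

Rᵢ = {(h|X, h|Y) : h solves Nᵢ} ⊆ 𝒳 × 𝒴.

Different networks share variables only in X ∪ Y. Hence a union of some of them defines the intersection of their relations.

A relation is *subdirect on F × F′* if every element of F has a successor in F′ and every element of F′ has a predecessor in F. Here F and F′ are always finite and nonempty.

**Lemma 5.** If the networks are separated and all Rᵢ are subdirect on the same F × F′, then ⋂Rᵢ ≠ ∅.

*Proof.* The type of a patch S has a pp-definition. It can be made equality-free because the type consists of injective maps. So there is a finite structure D_S ⊇ S such that a map S → B belongs to the type iff it extends to a homomorphism D_S → B.

Let Dᵢ be the union of the D_S for S ∈ Nᵢ, using fresh auxiliary elements for every pair (i, S). Let D = ⋃Dᵢ. It suffices to show D → B.

For every pair in Rᵢ ∩ (F × F′), choose a homomorphism Dᵢ → B extending it. Let 𝓕 consist of the restrictions of these finitely many maps to guarded sets of the respective Dᵢ.

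Consider h|U ∈ 𝓕, with h defined on Dᵢ, and a guarded set U′ of D. Then U′ is guarded in some Dⱼ. If j = i, use h|U′. Otherwise U ∩ U′ lies in X or in Y, say in X. By subdirectness, one of the chosen maps h′ on Dⱼ agrees with h on X, and we use h′|U′.

Taking U′ to be the entries of an atom inside U shows that h|U is a partial homomorphism from D. So 𝓕 is a guarded simulation with finite image, and (S) applies. ∎

**Lemma 6 (Helly property).** If the networks are separated and the Rᵢ intersect pairwise, then ⋂Rᵢ ≠ ∅.

*Proof.* It suffices to treat m = 3. For larger m, replace N₁ and N₂ by their union and use induction.

For a *colour* c ∈ {1,2,3}, let P_c be the intersection of the two Rᵢ with i ≠ c. Form the bipartite multigraph on 𝒳 and 𝒴 whose edges of colour c are the pairs in P_c.

We will find a finite nonempty subgraph in which every vertex meets at least two colours. Every vertex of that subgraph then meets an edge in Rᵢ, for each i. So all Rᵢ are subdirect on its two sides, and Lemma 5 finishes the proof.

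For a nonempty word w = c₁…c₂ₗ of even length, put

[w] = P_{c₁} P_{c₂}° P_{c₃} P_{c₄}° ⋯ P_{c₂ₗ}° ⊆ 𝒳 × 𝒳.

Then [uv] = [u][v] and [w̄] = [w]°, where w̄ is the reversal of w. These relations are G-invariant, so there are only finitely many of them.

**Step 1.** *If [u] and [v] are subdirect on the same F × F′, they intersect.*

The relation [u] is defined by a chain of copies of the networks for the P_c, glued alternately along Y and X. Let X′ and X″ be the first and last copies of X. Their intersection is the copy of X ∩ Y shared by all links.

A link other than the first meets X′ only in this shared part. A link other than the last meets X″ only in this shared part. There are at least two links, so every patch meets X′ ∪ X″ in a subset of X′ or in a subset of X″.

Therefore the chains for u and v, glued along X′ ∪ X″, are separated over X′, X″. Apply Lemma 5.

**Step 2.** Call a word *proper* if consecutive letters differ. *There is a proper word of even length, beginning and ending with 1, whose relation contains the identity on 𝒳.*

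The proper even words that begin with 1 and end with 2 are closed under concatenation. Their relations form a finite semigroup 𝒮. Choose such a word w for which e = [w] is an idempotent in the minimal ideal of 𝒮. Then e𝒮e is a finite group with identity e. Choose n ≥ 2 divisible by its order, and put

s = [w 13 w̄],  t = [w̄ 23 w].

Both words are proper. We have es = s = se° and es° = s° = s°e°. The products st, s°t and s°t° are given by proper words that begin and end with w, so they lie in e𝒮e. In particular,

(st)ⁿ = e and (ts)ⁿ = ((s°t°)ⁿ)° = e°.

Define g = s°t(st)ⁿ⁻¹ ∈ e𝒮e and g′ = t(st)ⁿ⁻¹s°. Then

gs = s°(ts)ⁿ = s° and sg′ = (st)ⁿs° = s°.

Hence gⁱ s g′ʲ = gⁱ⁺ʲ s, and also gⁿs = s.

Choose x₀, …, xₙ₋₁ and y₀, …, yₙ₋₁ in 𝒳 with

(x₀, y₀) ∈ s,  (xᵢ₊₁, xᵢ) ∈ g,  (yⱼ, yⱼ₊₁) ∈ g′.

Then (xᵢ, yⱼ) ∈ gⁱ⁺ʲs. This relation is s when i + j ≡ 0 (mod n), and it is s° when i + j ≡ 1. So s and s° are both subdirect on {xᵢ} × {yⱼ}. By Step 1, there are x, x′ with (x, x′) ∈ s and (x′, x) ∈ s.

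Write s = [w][v], where v = 13w̄. Choose z and z′ with

x [w] z [v] x′ and x′ [w] z′ [v] x.

Both [w] and [v̄] are subdirect on {x, x′} × {z, z′}. By Step 1 they intersect, so s contains a loop. Since s is G-invariant and 𝒳 is an orbit, s contains the identity.

**Step 3.** Choose x, x′ ∈ 𝒳 and y ∈ 𝒴 with (x, y) ∈ P₂ and (x′, y) ∈ P₃. At each of x and x′, attach a closed walk given by Step 2. Then x meets colours 1 and 2, x′ meets colours 1 and 3, and y meets colours 2 and 3. Every interior vertex of the walks meets two colours because the word is proper. This is the required subgraph. ∎

A *tree network* has its patches indexed by the nodes of a finite tree, so that the nodes containing any given variable form a connected set.

**Lemma 7.** Let p be an injective partial map from the variables of a tree network to B. Suppose every path of the tree has a solution that agrees with p where both are defined. Then the whole network has a solution extending p.

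*Proof.* We use induction on the size of the tree. There is nothing to prove for a path. Otherwise choose a node of degree m ≥ 3, with patch Y. Let X = dom p, with the orbit of p as its type. Let Nᵢ consist of X, Y and the patches in the i-th branch at that node.

Patches in different branches intersect inside Y, so these networks are separated. Any two branches together with the chosen node form a smaller tree. By induction, the Rᵢ intersect pairwise.

Lemma 6 now gives a solution h with h|X in the orbit of p. Compose h with an automorphism. ∎

## 4. Finite closed sets

The *algebraic closure* of a finite S ⊆ B is the union of the finite orbits of its pointwise stabiliser. By ω-categoricity, its size is bounded in terms of |S|. So we can fix d such that every r-tuple extends to a d-tuple whose set of entries is algebraically closed. Call a d-tuple with this property a *frame*. Write ⟨x⟩ for the set of entries of x, and similarly for sets of frames.

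A *system* H is a finite strongly connected directed multigraph with labels. Each vertex v carries an orbit X_v of frames. Each edge e: u → v carries an orbit O_e ⊆ X_u × X_v.

For a walk w, let R_w be the composite of its edge labels. Call H *recurrent* if R_w has a directed cycle for every nonempty closed walk w. Loops count as cycles.

The graph Ĥ has vertices (v, x) with x ∈ X_v. It has an e-edge (u, x) → (v, y) whenever e: u → v and (x, y) ∈ O_e. A set of vertices of Ĥ is *closed* if each of its members (u, x) has an e-successor in the set for every edge e leaving u.

**Proposition 8.** If H is recurrent, then Ĥ has a finite nonempty closed set.

*Proof.* Every edge e of H lies on a closed walk, so by recurrence some e-edge of Ĥ lies on a directed cycle. Since G is transitive on the e-edges, all of them do. Thus the connected components of Ĥ are strongly connected.

Lying in the same component defines a G-invariant equivalence relation E_v on X_v. Define the *rank* of H as the maximum, over v, of the number of orbits contained in E_v. We use induction on the rank.

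Fix a component Z of Ĥ, and put Z_v = {x : (v, x) ∈ Z}. Let K ≤ G be the setwise stabiliser of Z. An automorphism that sends one vertex of Z into Z belongs to K. Hence K is transitive on each Z_v.

**The graphs Π_u.** For a vertex u of H, define a finite graph Π_u as follows. It has a vertex (v, R_w) for each nonempty walk w from u to v. It also has a separate start vertex (u, id) with no incoming edges. An edge e: v → v′ of H induces edges (v, R) → (v′, RO_e). Labels are inherited from H.

For x ∈ Z_u we always have ∅ ≠ xR ⊆ Z_v. Call a non-start vertex (v, R) *full* if xR = Z_v. By transitivity of K, this does not depend on x. Successors of full vertices are full. The start vertex counts as non-full.

**Claim 1.** Let L be a strong component of Π_u consisting of non-full vertices.

1. For fixed x ∈ X_u, whether a vertex ((v, R), y) of L̂ satisfies y ∈ xR depends only on its component.
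2. Every vertex of L̂ lies in a finite closed subset of its component.

The system L is recurrent, so the components of L̂ are strongly connected. The property in (1) is preserved along edges, which proves (1).

Statement (2) is trivial if L has no edges. Otherwise let (v, R) be a vertex of L. The component equivalence of L̂ at (v, R) is contained in E_v. For x ∈ Z_u, statement (1) shows that the class of any y ∈ xR lies in xR ⊊ Z_v. So the containment is strict, and L has smaller rank than H.

By induction L̂ has a finite nonempty closed set. Restrict it to one component. It still contains a vertex over every vertex of L, so a translate of it contains any prescribed vertex of L̂. This proves the claim.

**Blocks and phases.** Let π = (v, R) be a non-full vertex of Π_u, with strong component L, and let y ∈ Z_v. A *block at (π, y)* consists of:

- a finite set M containing (π, y), closed in L̂ and lying in one component of L̂;
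- for each (π′, y′) ∈ M and each edge π′ → π″ leaving L, induced by e, an *output* (π″, y″) with (y′, y″) ∈ O_e.

The *bag* of the block is the set of entries of all these frames.

To build a *phase from (u, x) ∈ Z*, start with a block at ((u, id), x). Then recursively attach a block at every non-full output. This terminates, because each attachment moves to a later strong component of Π_u. The full outputs, regarded as vertices of Ĥ, are the *exits* of the phase.

All vertices that occur project into Z. If some phase has no exits, its sets M project to a finite closed set and we are done. So assume that every phase has an exit.

Whenever we attach a block at a frame y, we first move it by an automorphism fixing y, so that its bag meets all earlier bags only in ⟨y⟩. This is possible by (F3), because ⟨y⟩ is algebraically closed.

Regard each bag as a patch whose type is the orbit of its inclusion into B. The bags then form a tree network. To specify a solution on a subtree, it suffices to give an automorphism for each block, with parent and child agreeing on the frame where they are attached.

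**Claim 2.** Let (v, z) be an exit of a phase from (u, x). For all x′ ∈ Z_u and z′ ∈ Z_v, the path of blocks leading to this exit has a solution with x ↦ x′ and z ↦ z′.

We work upwards along the path and maintain the following invariant. The relevant output ((v″, R″), y″) of the current block has been assigned a target b″ ∈ x′R″. Initially the target is z′, and the invariant holds because the exit is full.

The output comes from some ((v′, R′), y′) ∈ M and an edge e with R″ = R′O_e. Choose b′ ∈ x′R′ with (b′, b″) ∈ O_e. Since O_e is an orbit, some g ∈ G sends (y′, y″) to (b′, b″). Use g on this block.

Suppose this is the block at ((v₀, R), y). The set gM lies in one component of L̂, so Claim 1(1) gives gy ∈ x′R. Take gy as the target for the parent block. At the first block R = id, so x is sent to x′. This proves the claim.

**Shared elements.** Let I be the set of elements of B with finite K-orbit. The stabiliser of any frame occurring in Z is contained in K. Since frames are algebraically closed, I lies among the entries of every such frame.

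Apply Claim 2 with x′ = x and z′ = kz, for k ∈ K. It shows that k fixes every element of ⟨x⟩ ∩ ⟨z⟩. Consequently:

> (†) K fixes I pointwise, and ⟨x⟩ ∩ ⟨z⟩ = I whenever x starts a phase and z is one of its exits.

**Three layers.** For each u, choose x_u ∈ Z_u and build a tree network T_u with three layers. The first layer is a phase from (u, x_u). The second consists of a phase attached at every exit of the first. The third consists of a phase attached at every exit of the second. All blocks are attached as above.

Let F_u be the set of exits of the third layer. By (†) and the tree property, elements of ⟨x_u⟩ ∖ I occur only in first-layer bags. Likewise, elements of ⟨F_u⟩ ∖ I occur only in third-layer bags.

**Claim 3.** If x′ ∈ Z_u and ⟨x′⟩ ∩ ⟨F_u⟩ = I, then T_u has a solution that sends x_u to x′ and fixes ⟨F_u⟩ pointwise.

Choose k ∈ K with kx_u = x′. Let p be k on ⟨x_u⟩ and the identity on ⟨F_u⟩. By (†) and the hypothesis, p is well defined and injective. By Lemma 7, it suffices to solve each path of T_u consistently with p.

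On a path that avoids the first layer, use the identity. On any other path, use k on the first-layer blocks. What remains is at most two descending paths, and we treat each as follows.

- If it ends in the second layer, use k on it as well.
- Otherwise it crosses a second-layer phase from its start y to an exit z. Use Claim 2 there, with y ↦ ky and z ↦ z. Use the identity in the third layer.

The resulting solution fixes I, acts as k in the first layer, and acts as the identity in the third. So it agrees with p. This proves the claim.

Apply a solution from Claim 3 to all the sets M in T_u, and project to Ĥ. A solution acts as an automorphism on each bag, so it preserves the edges within each block. We obtain a finite set N(u, x′) containing (u, x′), all of whose members have their required successors in N(u, x′) ∪ F_u.

**Closing up.** Let F = ⋃F_u. Apply (F3) to K acting on B ∖ I. This gives k ∈ K with k⟨F⟩ ∩ ⟨F⟩ = I. So N(ζ) is defined for every vertex ζ of kF ∪ k⁻¹F. Consider the finite set

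⋃_{ζ ∈ kF} N(ζ)  ∪  ⋃_{ζ ∈ k⁻¹F} kN(ζ).

It contains both kF and F. Every required successor can be found in the set itself, in F, or in kF. Hence it is closed. ∎

## 5. Proof of Theorem 2

Existential positive μGF sentences are invariant under guarded bisimulation and preserved under homomorphisms. By Lemma 4 they are preserved under ⪯ between finite structures. This proves one direction.

For the other, replace B by its model-complete core using (F1). This does not change CSP(B), and the standing assumptions now hold.

**The orbit game on a finite structure A.** A position is a pair (ā, X), where ā ∈ Aʳ is guarded and X is an orbit of frames. It is *bad* if aᵢ ↦ xᵢ (i ≤ r) is not a well-defined partial homomorphism for x ∈ X.

Initially Spoiler chooses ā and Duplicator chooses X. A round from (ā, X) has two moves.

1. Spoiler chooses a guarded b̄ ∈ Aʳ and a partial map ι on {1, …, r} with bⱼ = a_{ι(j)} for all j ∈ dom ι.
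2. Duplicator chooses an orbit Y of frames and an orbit O ⊆ X × Y whose pairs (x, y) satisfy yⱼ = x_{ι(j)} for all j ∈ dom ι.

The new position is (b̄, Y). Spoiler wins if a bad position occurs. He also wins if some suffix of O₁O₂… splits into infinitely many nonempty factors with the same composite R, where R has no directed cycle.

There are only finitely many invariant binary relations on frames, so this winning condition is ω-regular. Fix a deterministic parity automaton for the condition on O₁O₂…, with initial state q₀ and transition function δ. It depends only on B.

**Lemma 9.** Duplicator wins the orbit game on A iff A → B.

*Proof.* Suppose h: A → B. For every guarded ā, fix a frame x(ā) extending h(ā). Duplicator plays the orbits of x(ā) and of (x(ā), x(b̄)). No position is bad. A factorisation with constant composite R gives an infinite R-walk among finitely many frames, so R has a cycle. Hence she wins.

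Conversely, suppose she wins. By (F4), she has a winning strategy that is positional in the product with the automaton. Form the graph of all triples (ā, X, q) reachable under this strategy. Give it one edge for each move of Spoiler, labelled by her reply O. Let H be a strong component with no outgoing edges.

Spoiler can repeat any closed walk of H forever. Since Duplicator wins, H is recurrent. Proposition 8 gives a finite nonempty closed set F in Ĥ.

For ((ā, X, q), x) ∈ F, the map aᵢ ↦ xᵢ is a partial homomorphism, because no reachable position is bad. These maps, together with the empty map, form a guarded simulation. Indeed, enumerate a given nonempty guarded set as b̄, and define ι at every j for which bⱼ occurs in ā. The corresponding successor in F gives the required map.

This simulation has finite image, so A → B by (S). ∎

It remains to define Spoiler's winning region. Badness of (ā, X) is expressed by a formula Bad_X(ā). It is the disjunction of those atomic formulas in r variables, including equalities, that fail on the first r entries of the frames in X.

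Write ◇_ι b̄ ψ(b̄) for "some guarded b̄ with bⱼ = a_{ι(j)} for all j ∈ dom ι satisfies ψ". This is a finite disjunction of formulas

∃z̄ ( α(z̄) ∧ ⋀_{j ∈ dom ι} z_{ρ(j)} = a_{ι(j)} ∧ ψ(z_{ρ(1)}, …, z_{ρ(r)}) ),

where α is a relational atom or z₁ = z₁, and ρ selects r of its variables. Eliminate the variables z_{ρ(j)} with j ∈ dom ι by substitution, and move any remaining equalities between the aᵢ outside the quantifier. The result uses only positive guarded existential quantification.

By (F4), Spoiler's winning region is the solution of the equations

W_{X,q}(ā) = Bad_X(ā) ∨ ⋁_ι ◇_ι b̄ ⋀_{(O,Y)} W_{Y,δ(q,O)}(b̄),

nested according to the priority of q. Here (O, Y) ranges over Duplicator's legal replies to X and ι. The usual elimination of simultaneous fixed points [2] turns each W_{X,q} into an existential positive μGF formula.

By Lemma 9, the sentence ◇_∅ b̄ ⋀_X W_{X,q₀}(b̄) defines the complement of CSP(B). ∎

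## 6. Proof of Theorem 3

**(a)** By Theorem 2, it suffices to show that CSP(B) is closed downwards under ⪯. This is the standard arc-consistency argument [6, 8].

If A ⪯ A′ ∈ CSP(B), there is a guarded simulation 𝓕 from A to a finite B₀ ⊆ B. Put F_a = {f(a) : f ∈ 𝓕, a ∈ dom f}. Let t be a totally symmetric polymorphism of arity |B₀|ʳ. Let h(a) be the value of t on any list whose set of entries is F_a.

Consider an atom R(ā) of A. The tuples f(ā), for f ∈ 𝓕 defined on ā, satisfy R in B. There are at most |B₀|ʳ of them, and their i-th entries form exactly the set F_{aᵢ}. Applying t coordinatewise gives R(h(ā)). So h is a homomorphism.

**(b)** The core inherits totally symmetric polymorphisms by composition with the two homomorphisms. We work in the core.

Suppose some pp-definable relations between two orbits of tuples are all subdirect on F × F′. Apply a totally symmetric polymorphism of arity |F||F′| to the pairs that each relation has in F × F′. The result is the same pair for every relation, so the relations have a common element.

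Use this observation in place of Lemma 5 and Step 1 in the proof of Lemma 6. It shows that *any* finitely many pairwise intersecting pp-definable relations between two orbits have a common element.

Let O and O′ be orbits of n-tuples that induce the same orbits on all pairs of coordinates. The relations {(x, y) ∈ O × O′ : xᵢ = yᵢ}, for i ≤ n, intersect pairwise. So they have a common element, and O = O′.

Now let orbits O_{ij} be prescribed and realisable on any three indices. By induction, let 𝒳 be the orbit of a realisation of the first n − 1 indices. Let 𝒴 be the orbit of elements prescribed by O_{nn}. The relations {(x, y) ∈ 𝒳 × 𝒴 : (xᵢ, y) ∈ O_{in}}, for i < n, intersect pairwise. A common element realises the whole prescription. ∎

## 7. Proof of Theorem 1

The implications from syntax to preservation follow by induction on formulas. We prove their converses. All structures in this section are finite, and + denotes disjoint union.

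**(c)** Write A ≡ A′ if φ has the same truth value on A and A′, and also on A + C and A′ + C for every C. This is a congruence for +.

Consider equivalence for GSO sentences with the quantifier rank and variable arities of φ. Guarded relations split over disjoint unions, so the usual Ehrenfeucht–Fraïssé argument shows that this equivalence refines ≡. Hence ≡ has finitely many classes, and each is GSO-definable.

If A ⪯ A′, then A + A′ ≡ A′. Indeed, Lemma 4 gives A″ ∼ A with A″ → A′. Then A + A′ + C is bisimilar to A″ + A′ + C, which is homomorphically equivalent to A′ + C. The same holds without C.

For each D, put Q_D = {A : A + D ≡ D}. There are finitely many such classes. Each is GSO-definable, contains D, and is closed under disjoint unions. It is also closed downwards under ⪯: if A ⪯ A′ ∈ Q_D, then

A + D ≡ A + A′ + D ≡ A′ + D ≡ D.

By (F2) and Theorem 2, the complement of Q_D is defined by an existential positive μGF sentence ψ_D.

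Suppose A and D belong to the same classes of this family. Then A ∈ Q_D and D ∈ Q_A, so A ≡ A + D ≡ D. Therefore φ is a Boolean combination of the ψ_D.

**(b)** Suppose φ is preserved under homomorphisms. If D ⊭ φ and A ∈ Q_D, then A + D ⊭ φ, and hence A ⊭ φ. Thus the models of ¬φ are the union of the Q_D with D ⊭ φ. So φ is equivalent to the finite conjunction of the corresponding ψ_D.

**(a)** Let 𝒞 be the class of models of ¬φ. It is closed under induced substructures and under ∼. We reduce to (b) by changing the signature.

A *chart* is a structure τ on a set {1, …, k} that is guarded in τ. There are finitely many charts. The new signature has a k-ary symbol P_τ for each of them. For a structure A in the old signature, let A* interpret P_τ as the set of embeddings τ → A.

For a structure D in the new signature, let D♭ consist of the elements that occur in tuples of D. Its atoms are the images of the atoms of τ under the tuples in P_τ. Call D *coherent* if every tuple in each P_τ is an embedding τ → D♭. Put

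𝒞* = {D : D is coherent, and D♭ is empty or belongs to 𝒞}.

This class is GSO-definable, because D♭ is first-order definable in D and its guarded sets are guarded in D. Moreover, A ∈ 𝒞 iff A* ∈ 𝒞*.

We claim that 𝒞* is closed downwards under ⪯. Let 𝓕 witness D ⪯ D′ with D′ ∈ 𝒞*. We may assume that D has a tuple. Then A := D′♭ belongs to 𝒞.

*D is coherent.* Take d̄ ∈ P_τ in D, and f ∈ 𝓕 whose domain is the set of entries of d̄. Then f(d̄) is an embedding τ → A, so d̄ is injective.

Any atom of D♭ on entries of d̄ comes from some tuple of D. Choosing a member of 𝓕 on that tuple that agrees with f shows that f sends the atom to an atom of A. So the atom is the image of an atom of τ. Hence d̄ is an embedding τ → D♭, and f is a partial isomorphism from D♭ to A.

*D♭ belongs to 𝒞.* The restrictions of these maps f form a guarded simulation from D♭ to A by partial isomorphisms. Lemma 4 gives A′ ∼ D♭ and a homomorphism h: A′ → A that is an embedding on every guarded set.

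Form A″ from A′ by attaching a fresh copy of A at every nonempty guarded set S, identifying S with h(S). Since h is an embedding on each S, both A′ and all the copies are induced substructures of A″. Every guarded set of A″ lies in a copy.

The natural map A″ → A is an isomorphism on each copy. Its restrictions to guarded sets therefore form a guarded bisimulation. It follows in turn that A″, A′ and D♭ belong to 𝒞. This proves the claim.

By (b), the complement of 𝒞* is defined by an existential positive μGF sentence. In that sentence, replace each P_τ(x̄) by the quantifier-free diagram of τ. The diagram contains a positive atom involving all of x̄, which serves as the guard wherever P_τ did. The result is an existential μGF sentence equivalent to φ. ∎
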